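\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Esp}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\rd}{\mathrm d}
\newcommand{\dist}{\mathsf d}
\newcommand{\rk}{\mathsf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newenvironment{enuroman}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\title[Markov Chain Approximations of Optimal Size]{General Markov Processes as Limits of Markov Chains of Optimal Size}
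\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithmic factors in the size and the time step, how many states a Markov chain needs in order to reproduce a given Markov process. Suppose that the transition operator at time $s$ lies within distance $\frac12$ of some operator of rank $r$, not necessarily positive, and put $L=\log(r/\eps)$. Then a Markov chain with $O(rL^2)$ states and time step $O(sL^3)$ can be embedded in the process, with failure probability $\eps$ per step. Conversely, the rank at the time step of the chain is a lower bound for its size. No reversibility, Harnack inequality or geometric structure is assumed.

As a consequence, uniformly elliptic symmetric diffusions with merely measurable coefficients, in any dimension, are approximated by reversible random walks on $\delta\mathbb Z^d$ at the optimal rate $\delta$, up to logarithms, in every path-space Wasserstein distance. The same holds for Brownian motion on Sierpi\'nski carpets. For symmetric diffusions on compact metric graphs, $n$ states give an error $n^{-1}$ up to logarithms, whatever the number of edges.
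\end{abstract}

\maketitle

\section{Introduction}

A diffusion on an interval or a metric graph hits points, so the successive grid points that it visits form a Markov chain. This embedding underlies the Space-Time Markov Chain Approximation (STMCA) of Anagnostakis, Lejay and Villemonais~\cite{ALV}, which Anagnostakis~\cite{A} carried over to finite metric graphs. The STMCA requires no smoothness of the speed measures. On adapted subdivisions of mesh $\delta$, its $p$-Wasserstein error on path space is shown in~\cite{A} to be $O(\delta^a)$ for each $a<\frac12\wedge\frac2p$. The schemes of~\cite{AKU} also rest on a one-dimensional embedding.

In higher dimension points are not hit. Rounding the position to a grid destroys the Markov property, and the errors build up over many steps. The known substitutes are of three kinds.
\begin{enumerate}
\item Lattice chains built from the coefficients~\cite{SZ,DK}. They converge in law, but we know of no rate for measurable coefficients. For recent rates, see~\cite{KKM} on pathwise couplings with H\"older coefficients and~\cite{O} on semigroups of resistance forms.
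\item Projections onto finitely many states. For Markov state models the error is bounded through projection errors of eigenfunctions~\cite{SNS}. Kontoyiannis and Meyn~\cite{KoM} prove that diffusions satisfying a drift condition are limits of finite hidden Markov models.
\item Regeneration~\cite{AN,Nu}. Lyons and Sullivan~\cite{LS} use the Harnack inequality to embed a random walk in Brownian motion on a manifold. Kendall and Montana~\cite{KeM} find a latent countable chain in Markov chains with transition densities, with no control of its size.
\end{enumerate}
Linear approximation is much better understood, even for rough coefficients (see, e.g.,~\cite{MP}). But it uses weights of both signs and produces no paths.

Our main result is that positivity costs only logarithms, for every Markov process. A crude linear approximation of rank $r$ can be turned into a Markov chain with about $r$ states and a very small error per step. The time step grows by a logarithmic factor. Two easier bounds may serve for comparison. Sampling an intermediate position gives a size polynomial in $1/\eps$, which is too large when the chain runs for many steps. If a transition kernel has exact rank $r$, Carath\'eodory's theorem factors its square through $r^2$ states.

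We apply the result to diffusions that satisfy only upper heat kernel bounds. On any grid of mesh $\delta$ we obtain an exactly embedded space-time chain with error $O(\delta\log(1/\delta))$. This is the order that the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT} gives for Brownian motion. At the cost of more logarithms, the chain can be given a constant time step and, for symmetric diffusions, made reversible.

The proof replaces the Harnack inequality by an entropy argument. Relative entropy has a limited range, so among many steps there is one, from $z$ to $y$, in which it hardly changes. For most $y$, the density of arriving from a point $x$ of the remote past is then almost unchanged, and so is the density of reaching a point $w$ of the remote future. Two large sets must intersect. This gives a lower bound on the density from $x$ to $w$ that holds on a whole \emph{product} set of pairs $(x,w)$, as regeneration requires. A random sample of points $z$ captures a fixed fraction of the mass, and we repeat the argument on what is left.

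Several ingredients are borrowed. Entropy increments serve as a substitute for regularity in~\cite{KV,BDKY}. Random samples of an intermediate variable appear in Wyner's work on common information~\cite{W}, and our sampling weights are leverage scores in the spirit of~\cite{SS}. Splitting and its repeated use come from~\cite{AN,Nu,LS}.

\subsection*{Paper Outline}
Section~\ref{sec_setting} states the results. Section~\ref{sec_regen} constructs the transition probabilities and proves Theorem~\ref{thm_main}. Section~\ref{sec_embed} embeds the chain in the process. Section~\ref{sec_local} localizes the construction for diffusions, and Section~\ref{sec_conv} derives the convergence rates.

\section{Framework and main results}\label{sec_setting}

\subsection{Markov processes and their rank}

Let $(S,\dist)$ be a complete separable metric space. Let $X$ be a conservative, time-homogeneous Markov process on $S$ with c\`adl\`ag paths, laws $\Prob_x$ and transition kernels $P_t$. For a signed kernel $F$, put $\|F\|=\sup_x|F(x,\cdot)|(S)$. We say that $F$ has rank at most $r$ if $F(x,\cdot)=\sum_{i\le r}f_i(x)\phi_i$, with bounded measurable functions $f_i$ and finite signed measures $\phi_i$.

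\begin{definition}
The \emph{rank of $X$ at time $t$} is
\[
\rk(t)=\inf\{\operatorname{rank}F:\ \|P_t-F\|\le\tfrac12\}.
\]
\end{definition}

Any rough discretization bounds $\rk(t)$. For example, suppose that $S$ splits into $r$ Borel sets, and that two copies of $X$ started in the same set can be made to agree at time $t$ with probability $\frac34$. Then $\rk(t)\le r$.

For two processes $X,Z$ we write $\W^p_T(X,Z)$ for the infimum, over all couplings, of $\|\sup_{t\le T}\dist(X_t,Z_t)\|_{L^p}$. We also set
\[
\omega(h,\delta)=\sup_x\Prob_x\Big(\sup_{t\le h}\dist(x,X_t)>\delta\Big).
\]

\subsection{Markov chain models}

A \emph{positive kernel of size $|I|$} is a kernel
\[
G(x,\cdot)=\sum_{i\in I}a_i(x)\,\nu_i,
\]
where $I$ is countable, the $a_i\ge0$ are measurable and the $\nu_i$ are probability measures. Composing it on either side with a sub-Markov kernel does not increase its size. An inequality between kernels is meant to hold at every $x$.

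\begin{definition}
An \emph{$\eps$-model of $X$ with step $h$} is a positive kernel $G\le P_h$ such that $G(x,S)\ge1-\eps$ for all $x$. Put $\bar a_i=a_i/\sum_ja_j$. The \emph{chain of the model} is the Markov chain $(Y_k)$ on $I$ with
\begin{equation}\label{eq_chain}
\Prob(Y_0=i)=\Esp\bar a_i(X_0),\qquad Q(i,j)=\int\bar a_j\,\rd\nu_i .
\end{equation}
Given locations $z(i)\in S$, the approximating process is $\widetilde X_t=z(Y_{\lfloor t/h\rfloor})$.
\end{definition}

If $\mu$ is an invariant probability measure, an \emph{$\eps$-model in $\mu$-mean} is defined by the weaker requirement $\int G(x,S)\mu(\rd x)\ge1-\eps$. In that case $(\bar a_i(x))_i$ is any fixed probability vector where $G(x,S)=0$.

\subsection{Main result (size of the approximation)}

\begin{theorem}\label{thm_main}
There is an absolute constant $C$ with the following property. Let $s>0$, $r\ge2$, $0<\eps\le\frac12$ and $L=\log(r/\eps)$.
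\begin{enuroman}
\item If $\rk(s)\le r$, then for every $h\ge CL^3s$ there is an $\eps$-model with step $h$ and at most $CrL^2$ states.
\item If $P_s(x,\cdot)\le r\mu$ for all $x$ and some probability measure $\mu$, then for every $h\ge CL^2s$ there is an $\eps$-model with step $h$ and at most $CrL$ states.
\item If $\mu$ is an invariant probability measure and the squared Hilbert--Schmidt norm of $P_s$ on $L^2(\mu)$ is at most $r$, the conclusion of \textup{(ii)} holds in $\mu$-mean.
\end{enuroman}
Conversely, every $\eps$-model with step $h$ has at least $\rk(h)$ states.
\end{theorem}

The chain of a model follows the paths of $X$ to within the distance that $X$ travels in one step.

\begin{theorem}\label{thm_path}
Given an $\eps$-model with step $h$ and a number $\delta>0$, there are locations $z(i)$ such that, for every starting point and every $T>0$, some coupling satisfies
\[
\Prob\Big(\sup_{t\le T}\dist(X_t,\widetilde X_t)>3\delta\Big)\le(1+T/h)\big(\eps+3\omega(h,\delta)\big).
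\]
For a model in $\mu$-mean the same holds when $X_0\sim\mu$, with the supremum in $\omega$ replaced by the $\mu$-average.
\end{theorem}

If $S$ has no isolated points, arbitrarily small moves make the locations distinct.

\begin{remark}[Symmetric processes]
Let $X$ be symmetric for a probability measure $\mu$, with eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$. The quantity in (iii) is then $\sum_je^{-2s\lambda_j}$. For a converse, suppose that $\|P_hf\|_\infty\le H\|f\|_2$ for all $f$. An $\eps$-model with $n$ states annihilates a nonzero combination $f$ of the first $n+1$ eigenfunctions, so
\[
e^{-h\lambda_{n+1}}\|f\|_2\le\|P_hf\|_\infty\le\eps\|f\|_\infty\le\eps He^{h\lambda_{n+1}}\|f\|_2 .
\]
For $\eps<e^{-2}/H$, the size is therefore at least the number of eigenvalues below $1/h$.
\end{remark}

\begin{remark}[The step must grow]
Let $P_s(x,\cdot)=\frac34\mu+\frac14\delta_x$, with $\mu$ uniform on $[0,1]$. Then $\rk(s)=1$. A positive kernel below $P_{ks}$ has mass at most $1-4^{-k}$ at every $x$ that is not an atom of any $\nu_i$. So the ratio $h/s$ in (i) must be at least of order $\log(1/\eps)$.
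\end{remark}

\begin{example}[High contrast and fast flows]
On the unit torus of dimension $d$, consider the generator $\nabla\cdot(a\nabla)+b\cdot\nabla$. Here $a\ge\mathrm{Id}$ is bounded, symmetric and measurable, and $b$ is bounded and divergence free. Nash's argument~\cite{Na} gives $P_s(x,\rd y)\le C_d\,s^{-d/2}\rd y$ for $s\le1$. By (ii), for each $h\le1$ there is an $\eps$-model with step $h$ and at most
\[
C_d'\,h^{-d/2}\log^{d+1}\big(2/(h\eps)\big)
\]
states. The bound depends neither on the size of $a$ nor on that of $b$.
\end{example}

\subsection{Convergence rates for diffusions}

\begin{condition}\label{cond_hk}
The paths of $X$ are continuous. There are a Borel measure $m$ and constants $A\ge1$, $\alpha>0$, $\beta\ge2$ such that, for all $x\in S$, $\rho,\lambda>0$ and $0<t\le1$,
\begin{gather}
A^{-1}(\rho\wedge1)^\alpha\le m(B(x,\rho))\le A\rho^\alpha,\label{eq_vol}\\
P_t(x,\cdot)\le At^{-\alpha/\beta}m,\label{eq_diag}\\
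\Prob_x\Big(\sup_{u\le t}\dist(x,X_u)>\lambda t^{1/\beta}\Big)\le Ae^{-\lambda/A}.\label{eq_tail}
\end{gather}
\end{condition}

This holds with $\alpha=d$ and $\beta=2$ for $\nabla\cdot(a\nabla)$ on $\mathbb R^d$, when $a$ is symmetric, measurable, bounded and uniformly elliptic~\cite{Ar,St}. It also holds for Brownian motion on Sierpi\'nski carpets~\cite{BB}, including those on which points are not hit.

A \emph{grid of mesh $\delta$} is a set $V\subset S$ whose points are at least $\delta$ apart and which comes within $A\delta$ of every point of $S$. A \emph{space-time chain} is a step process with positions $Y_j$ and jump times $T_j$ such that, given the past, the law of $(Y_{j+1},T_{j+1}-T_j)$ depends only on $Y_j$. In contrast with the STMCA, the holding time may be random given the two positions.

\begin{theorem}\label{thm_rate}
Assume Condition~\ref{cond_hk}. There are $\kappa,\delta_0>0$, depending only on $A,\alpha,\beta$, such that the following holds for every grid $V$ of mesh $\delta\le\delta_0$.
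\begin{enuroman}
\item There is a space-time chain $Z$ with values in $V$, whose holding times are positive multiples of some $h\ge\delta^\beta$, such that
\[
\W^p_T(X,Z)\le C\,\delta\log(1/\delta).
\]
\item There is a Markov chain $(Y_k)$ on a subset of $V$, with step $h\ge\delta^\beta$ and jumps of length at most $\delta\log^\kappa(1/\delta)$, such that $\widetilde X_t=Y_{\lfloor t/h\rfloor}$ satisfies
\[
\W^p_T(X,\widetilde X)\le C\,\delta\log^\kappa(1/\delta).
\]
If $X$ is $m$-symmetric, this chain can be taken reversible.
\item Every process $Z$ with values in $V$ satisfies $\W^1_T(X,Z)\ge c\,\delta$.
\end{enuroman}
The bounds hold for all starting points, $p\ge1$ and $T>0$, with $c,C>0$ depending only on $A,\alpha,\beta,p,T$. The transition rules do not depend on the starting point, $p$ or $T$.
\end{theorem}

Our last result returns to metric graphs. Let $\Gamma$ be a compact connected metric graph, and let $m$ be a probability measure on $\Gamma$ that dominates the length measure. Let $X$ be the diffusion with Dirichlet form $\mathcal E(f)=\frac12\int_\Gamma f'^2\,\rd x$ on $L^2(m)$. In the language of~\cite{A}, it is on natural scale on the edges and has equal spinning probabilities. Atoms of $m$ are sticky points. Any finite speed measure bounded below by a multiple of length reduces to this case by scaling.

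\begin{theorem}\label{thm_graph}
For every $n\ge2$ there is a Markov chain on at most $n$ points of $\Gamma$ such that, from every starting point,
\[
\W^p_T(X,\widetilde X)\le C\,n^{-1}\log^9n .
\]
The constant depends only on $p$ and $T$, and not on $\Gamma$ or $m$.
\end{theorem}

Here $n$ may be far smaller than the number of vertices, all of which belong to any subdivision. Brownian motion on an interval shows that the order $n^{-1}$ cannot be improved.

\section{On regeneration and transition probabilities}\label{sec_regen}

In this section $P$ is a Markov kernel on a standard Borel space $S$, $\mu$ is a probability measure, and $\mu_k=\mu P^k$. Constants are absolute.

\begin{condition}\label{cond_chi}
For every $k\ge0$, the measure $\mu_k(\rd z)P(z,\rd y)$ has a density $q_{k,k+1}$ with respect to $\mu_k\otimes\mu_{k+1}$, and $\iint q_{k,k+1}^2\,\rd\mu_k\,\rd\mu_{k+1}\le N$.
\end{condition}

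Under this condition, for $j<k$ and $\mu_j$-almost every $x$, the measure $P^{k-j}(x,\cdot)$ has a density $q_{j,k}(x,\cdot)$ with respect to $\mu_k$. We fix jointly measurable versions.

\subsection{One regeneration}

We use the Mecke formula~\cite[Theorem~4.1]{LP}: if $\Pi$ is a Poisson process with finite intensity $\theta$ and $\Phi\ge0$ is measurable, then
$\Esp\sum_{z\in\Pi}\Phi(z,\Pi)=\int\Esp\Phi(z,\Pi+\delta_z)\,\theta(\rd z)$.

\begin{lemma}\label{lem_one}
Assume Condition~\ref{cond_chi}. Let $\gamma\le B\mu$ be a probability measure, and let $t\ge3+224\log(BN)$ be an integer. Then there is a positive kernel $G\le P^t$ of size at most $2^{10}N$ such that $\gamma G(S)\ge2^{-10}$.
\end{lemma}

\begin{proof}
Let $(\xi_k)$ be the chain with kernel $P$ and $\xi_0\sim\gamma$. The law of $\xi_k$ is at most $B\mu_k$.

\smallskip
\emph{Step 1: a time at which entropy hardly changes.}
For $j<k$, put $H_{j,k}=\Esp\log q_{j,k}(\xi_j,\xi_k)$. This is the mean relative entropy of $P^{k-j}(\xi_j,\cdot)$ with respect to $\mu_k$. Relative entropy is nonnegative and does not increase under a Markov kernel. With Jensen's inequality, this gives
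\begin{equation}\label{eq_budget}
0\le H_{j,k}\le H_{j,j+1}\le\log\Esp q_{j,j+1}(\xi_j,\xi_{j+1})\le\log(BN).
\end{equation}
For $1\le u\le t-2$, define the sets
\begin{align*}
E_{x,z}&=\{y:\ q_{0,u+1}(x,y)\ge\tfrac12q_{0,u}(x,z)\},\\
F_{z,w}&=\{y:\ q_{u+1,t}(y,w)\ge\tfrac12q_{u,t}(z,w)\}.
\end{align*}
Given the whole chain, let $\xi'$ have law $P^{t-u}(\xi_u,\cdot)$. Put
\[
\pi_u=\Prob(\xi_{u+1}\notin E_{\xi_0,\xi_u}),\qquad
\pi'_u=\Prob(\xi_{u+1}\notin F_{\xi_u,\xi'}).
\]

The ratio $R=q_{0,u+1}(\xi_0,\xi_{u+1})/q_{0,u}(\xi_0,\xi_u)$ satisfies
\[
\Esp R\le\iiint\gamma(\rd x)\,\mu_u(\rd z)\,P(z,\rd y)\,q_{0,u+1}(x,y)=1 .
\]
The function $v-1-\log v$ is nonnegative, and exceeds $\frac16$ for $v<\frac12$. Hence
\[
H_{0,u}-H_{0,u+1}=-\Esp\log R\ge\Esp[R-1-\log R]\ge\pi_u/6 .
\]

The function $q_{u+1,t}(y,w)/q_{u,t}(z,w)$ is the density of the law of $(\xi_u,\xi_{u+1},\xi_t)$ with respect to that of $(\xi_u,\xi_{u+1},\xi')$. Let $R'$ be its value at the latter triple. The function $v\log v-v+1$ is nonnegative, and exceeds $\frac17$ for $v<\frac12$. Hence
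\[
H_{u+1,t}-H_{u,t}=\Esp[R'\log R'-R'+1]\ge\pi'_u/7 .
\]

Sum both inequalities over $u$ and use~\eqref{eq_budget}. This shows that some $u$ satisfies
\begin{equation}\label{eq_pi}
\pi_u+\pi'_u\le\frac{14\log(BN)}{t-2}\le\frac1{16}.
\end{equation}
We fix this $u$ and write $q=q_{u,u+1}$.

\smallskip
\emph{Step 2: the outgoing measures.}
Let $\nu_z$ be the restriction of $P^{t-u}(z,\cdot)$ to the set $\{w:P(z,F_{z,w})\ge\frac34\}$. By Markov's inequality,
\begin{equation}\label{eq_numass}
\Esp[1-\nu_{\xi_u}(S)]\le4\pi'_u .
\end{equation}
Suppose that $P(z,J)\ge\frac12$ and $P(z,F_{z,w})\ge\frac34$. Then $P(z,J\cap F_{z,w})\ge\frac14$, so $\int_JP(z,\rd y)\,q_{u+1,t}(y,w)\ge\frac18q_{u,t}(z,w)$. Thus, for $\mu_u$-almost every $z$,
\begin{equation}\label{eq_robust}
\nu_z\le8\int_JP(z,\rd y)\,P^{t-u-1}(y,\cdot)
\qquad\text{for every }J\text{ with }P(z,J)\ge\tfrac12 .
\end{equation}
The left-hand side does not depend on $J$. We may therefore let $J$ depend on the starting point.

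\smallskip
\emph{Step 3: sampling the states.}
Put
\[
\ell(z)=\int q(z,y)^2\mu_{u+1}(\rd y)=\int q(z,y)P(z,\rd y).
\]
Then $1\le\ell<\infty$ almost everywhere, and $\int\ell\,\rd\mu_u\le N$. Let $\Pi$ be a Poisson process with intensity $\ell\mu_u$, independent of the chain. Define
\begin{gather*}
\sigma(y)=\sum_{z\in\Pi}\frac{q(z,y)}{\ell(z)},\qquad
J_{x,z}=E_{x,z}\cap\{\sigma\le16\},\\
G(x,\cdot)=\frac1{256}\sum_{z\in\Pi}\frac{q_{0,u}(x,z)}{\ell(z)}\,
\mathbf 1_{\{P(z,J_{x,z})\ge1/2\}}\;\nu_z .
\end{gather*}
On the $\mu$-null set of $x$ where $q_{0,u+1}(x,\cdot)$ is not a density of $P^{u+1}(x,\cdot)$, put $G(x,\cdot)=0$ instead. After normalizing the $\nu_z$, this is a positive kernel of size at most $|\Pi|$. Almost surely $\Pi$ avoids all the exceptional $\mu_u$-null sets above. By~\eqref{eq_robust} and the definition of $E_{x,z}$,
\begin{align*}
G(x,\cdot)&\le\frac1{32}\sum_{z\in\Pi}\int_{J_{x,z}}
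\frac{q_{0,u}(x,z)\,q(z,y)}{\ell(z)}\,P^{t-u-1}(y,\cdot)\,\mu_{u+1}(\rd y)\\
&\le\frac1{16}\int_{\{\sigma\le16\}}\sigma(y)\,q_{0,u+1}(x,y)\,P^{t-u-1}(y,\cdot)\,\mu_{u+1}(\rd y)
\ \le\ P^t(x,\cdot).
\end{align*}

\smallskip
\emph{Step 4: the captured mass.}
Let $\sigma^+$ and $J^+$ be $\sigma$ and $J_{\xi_0,\xi_u}$ computed from $\Pi+\delta_{\xi_u}$. The Mecke formula gives
\[
\Esp\gamma G(S)=\frac1{256}\Esp\Big[\mathbf 1_{\{P(\xi_u,J^+)\ge1/2\}}\,\nu_{\xi_u}(S)\Big].
\]
We have $\Esp\sigma(y)=\int q(z,y)\mu_u(\rd z)=1$ for $\mu_{u+1}$-almost every $y$. Also $\Esp[q(\xi_u,\xi_{u+1})/\ell(\xi_u)]=1$. So $\Esp\sigma^+(\xi_{u+1})=2$, and $\Prob(\xi_{u+1}\notin J^+)\le\pi_u+\frac18$. By Markov's inequality, the indicator vanishes with probability at most $2\pi_u+\frac14$. With~\eqref{eq_pi} and~\eqref{eq_numass},
\[
\Esp\gamma G(S)\ge\frac1{256}\Big(1-2\pi_u-\frac14-4\pi'_u\Big)\ge2^{-9}.
\]
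Since $\Esp|\Pi|\le N$, some realization satisfies $\gamma G(S)-|\Pi|/(2^{10}N)\ge2^{-10}$. As $\gamma G(S)\le1$, it has both required properties.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{prop_mean}
Assume Condition~\ref{cond_chi}, and let $0<\eps\le\frac12$. For every integer $K\ge C\log(N/\eps)\log(1/\eps)$ there is a positive kernel $G\le P^K$ of size at most $CN\log(1/\eps)$ with $\mu G(S)\ge1-\eps$.
\end{proposition}

\begin{proof}
Put $t=3+\lceil224\log(N/\eps)\rceil$ and $M=\lceil2^{10}\log(1/\eps)\rceil$. We construct positive kernels $G_1,\dots,G_M\le P^t$ in turn, and write $R_j=P^t-G_j$. Once $G_1,\dots,G_j$ are chosen, let $e_j$ be the mass of the measure $\mu R_1\cdots R_j\le\mu_{jt}$.

If $e_j\le\eps$, take $G_{j+1}=0$. Otherwise apply Lemma~\ref{lem_one} with $\gamma=\mu R_1\cdots R_j/e_j$, with $B=1/\eps$, and with reference measure $\mu_{jt}$, which also satisfies Condition~\ref{cond_chi}. This gives $G_{j+1}$ with $e_{j+1}\le(1-2^{-10})e_j$. Hence $e_M\le\eps$.

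For $K\ge Mt$,
\[
P^K=\sum_{j=1}^MR_1\cdots R_{j-1}\,G_j\,P^{K-jt}+R_1\cdots R_M\,P^{K-Mt}.
\]
The sum is a positive kernel of size at most $2^{10}NM$. The last term is nonnegative and has $\mu$-mass $e_M$.
\end{proof}

\begin{corollary}\label{cor_dom}
Let $P'$ be a sub-Markov kernel with $P'(x,\cdot)\le N\mu$ for all $x$, where $N\ge2$. Let $0<\eps\le\frac12$. For every integer $K\ge C\log^2(N/\eps)$ there is a positive kernel $G\le(P')^K$ of size at most $CN\log(N/\eps)$ with $\|(P')^K-G\|\le\eps$.
\end{corollary}

\begin{proof}
Add an absorbing cemetery state. This gives a Markov kernel $P(z,\rd y)=p(z,y)\bar\mu(\rd y)$, where $\bar\mu$ is a probability measure and $p\le N+1$. For any probability measure $\gamma$, put $p_\gamma(y)=\int p(z,y)\gamma(\rd z)$. The density of $\gamma(\rd z)P(z,\rd y)$ with respect to $\gamma\otimes\gamma P$ is $p/p_\gamma$. Its squared norm is
\[
\int_{\{p_\gamma>0\}}\frac{\int p(z,y)^2\gamma(\rd z)}{p_\gamma(y)}\,\bar\mu(\rd y)\le N+1 .
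\]
So Condition~\ref{cond_chi} holds for $\bar\mu$, with $N+1$ in place of $N$. Proposition~\ref{prop_mean} gives $G'\le P^{K-1}$ with $\bar\mu$-mass at least $1-\eps/(N+1)$. Since $P(x,\cdot)\le(N+1)\bar\mu$, the kernel $PG'\le P^K$ has mass at least $1-\eps$ at every point. Restrict it to $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

A model with step $h'\le h$ becomes one with step $h$ when multiplied on the right by $P_{h-h'}$. So (ii) follows from Corollary~\ref{cor_dom} and (iii) from Proposition~\ref{prop_mean}, both applied to $P=P_s$. The converse holds because an $\eps$-model $G$ satisfies $\|P_h-G\|\le\eps\le\frac12$.

To prove (i), write $P=P_s=F+E$, where $F$ has rank at most $r$ and $\|E\|\le\frac12$. For $k\ge1$,
\[
P^k=F_k+E^k,\qquad F_k=\sum_{j=0}^{k-1}E^jFP^{k-1-j}.
\]
The measures $F_k(x,\cdot)$ form a bounded set that spans a space of some dimension $1\le D\le kr$. Choose $x_1,\dots,x_D$ so that the determinant of the $F_k(x_i,\cdot)$ in that space is, in absolute value, at least half its supremum. By Cramer's rule, each $F_k(x,\cdot)$ equals $\sum_ic_iF_k(x_i,\cdot)$ with $|c_i|\le2$. It follows that
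\[
\Big|P^k(x,\cdot)-\sum_ic_iP^k(x_i,\cdot)\Big|(S)\le(2D+1)2^{-k}.
\]
Put $\mu=D^{-1}\sum_iP^k(x_i,\cdot)$ and $P'(x,\cdot)=P^k(x,\cdot)\wedge2D\mu$. Then $P'(x,S)\ge1-(2kr+1)2^{-k}$ for all $x$.

Apply Corollary~\ref{cor_dom} to $P'$, with $N=2kr$ and error $\eps/2$. For some $K\le C\log^2(kr/\eps)$, we obtain $G\le(P')^K\le P^{kK}$ of size at most $Ckr\log(kr/\eps)$, with
\[
G(x,S)\ge1-\eps/2-K(2kr+1)2^{-k}.
\]
Take $k=\lceil C_1L\rceil$, with $C_1$ a large absolute constant. The last term is then at most $\eps/2$, the size is at most $CrL^2$, and $kK\le CL^3$. \qed

\section{Embedding and properties}\label{sec_embed}

Fix a positive kernel $G=\sum_{i\in I}a_i\nu_i\le P_h$. Call $[kh,(k+1)h]$ the $k$-th \emph{block}. Given $X$, we label the blocks independently. The $k$-th block receives the label $W_k=i$ with probability
\[
\frac{\rd\big(a_i(x)\nu_i\big)}{\rd P_h(x,\cdot)}(y),\qquad x=X_{kh},\quad y=X_{(k+1)h}.
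\]
These numbers sum to at most one, almost surely. With the remaining probability the block is unlabelled. Let $\mathcal G_k$ be generated by $(X_u)_{u\le kh}$ and the labels of the first $k$ blocks. Then $X$ is Markov at time $kh$ with respect to $\mathcal G_k$, and
\begin{equation}\label{eq_split}
\Prob\big(W_k=i,\ X_{(k+1)h}\in\rd y\mid\mathcal G_k\big)=a_i(X_{kh})\,\nu_i(\rd y).
\end{equation}

\begin{proposition}\label{prop_embed}
\leavevmode
\begin{enuroman}
\item For each $k$, the chain~\eqref{eq_chain} can be coupled with $X$ so that $Y_j=W_j$ for all $j\le k$ whenever the blocks $0,\dots,k$ are all labelled.
\item Suppose that $G$ is a $\frac12$-model, and let $k_0<k_1<\cdots$ be the labelled blocks. Then the positions $W_{k_j}$ and the times $T_j=(k_j-k_0)h$ define a space-time chain on $I$. Any given $M$ consecutive blocks are all unlabelled with probability at most $2^{-M}$.
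\end{enuroman}
\end{proposition}

\begin{proof}
By~\eqref{eq_split},
\[
\Prob(W_0=i_0,\dots,W_k=i_k)=\Esp[a_{i_0}(X_0)]\prod_{j=1}^k\int a_{i_j}\,\rd\nu_{i_{j-1}} .
\]
Since $a_i\le\bar a_i$, this is at most $\Prob(Y_0=i_0,\dots,Y_k=i_k)$. When some block is unlabelled, draw $(Y_0,\dots,Y_k)$ from the normalized difference of the two measures. This proves (i).

For (ii), condition on the labels of the blocks $0,\dots,k$, with $W_k=i$. By~\eqref{eq_split}, $X_{(k+1)h}$ has law $\nu_i$. So the law of the later labels depends only on $i$. The last assertion holds because each block is labelled with conditional probability at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_path}]
If some closed ball of radius $\delta$ has $\nu_i$-mass greater than $\frac12$, let $z(i)$ be its centre. Otherwise choose $z(i)$ arbitrarily. In both cases, $\dist(x,z(i))>2\delta$ implies $\nu_i(\overline B(x,\delta))\le\frac12$. Hence
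\[
\sum_{i:\ \dist(x,z(i))>2\delta}a_i(x)\le2G\big(x,\overline B(x,\delta)^c\big)\le2P_h\big(x,\overline B(x,\delta)^c\big).
\]
So, outside an event of probability at most $\eps+3\omega(h,\delta)$, the $k$-th block is labelled, $\dist(X_{kh},z(W_k))\le2\delta$, and $X$ stays within $\delta$ of $X_{kh}$ during the block. Take a union bound over $k\le T/h$ and use Proposition~\ref{prop_embed}(i). In the stationary case, integrate the same bounds against the law $\mu$ of $X_{kh}$.
\end{proof}

\section{Local models}\label{sec_local}

Assume Condition~\ref{cond_hk}. Constants may now depend on $A,\alpha,\beta$. Let $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is a sufficiently large constant, and let $0<\rho\le\Lambda^{-4}$. A maximal $\rho$-separated set gives a Borel partition of $S$ into \emph{cells} $D$, with centres $c_D$, such that
\[
B(c_D,\rho/2)\subset D\subset\overline B(c_D,\rho).
\]
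We call a model \emph{local} if its states can be assigned to cells, at most $\Lambda^C$ to each, so that $a_i$ and $\nu_i$ are carried by $B(c_D,2\Lambda^3\rho)$ whenever $i$ is assigned to $D$.

\begin{lemma}\label{lem_local}
There is a local $2e^{-\Lambda}$-model whose step satisfies $\rho^\beta\le h\le C\Lambda^2\rho^\beta$. Moreover,
\begin{equation}\label{eq_osc}
\omega(2h,\Lambda^3\rho/2)\le e^{-\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\rho^\beta$ and $U_D=B(c_D,\Lambda^3\rho)$. Let $P^D_t$ be the transition kernel of $X$ killed on leaving $U_D$. By~\eqref{eq_vol} and~\eqref{eq_diag}, all the measures $P^D_s(x,\cdot)$ are dominated by one measure of mass $N=2A^2\Lambda^{3\alpha}$.

Apply Corollary~\ref{cor_dom} with $\eps=e^{-\Lambda}$ and the same $K\le C\Lambda^2$ for all cells. With $h=Ks$, we obtain positive kernels $G_D\le P^D_h$ of size at most $\Lambda^C$ such that $\|P^D_h-G_D\|\le e^{-\Lambda}$.

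Since $\beta\ge2$, we have $(2h)^{1/\beta}\le C\Lambda\rho\le1$. So~\eqref{eq_tail} bounds the left-hand side of~\eqref{eq_osc} by $Ae^{-c\Lambda^2}\le e^{-\Lambda}$. In particular, $P^D_h(x,S)\ge1-e^{-\Lambda}$ for $x\in D$. The required model is $G(x,\cdot)=\sum_D\mathbf 1_D(x)G_D(x,\cdot)$.
\end{proof}

Note that $G_D$ is constructed from the law of the diffusion inside $U_D$ alone.

For the reversible version we use Tchakaloff's theorem in the form of~\cite{BT}. Given $M$ functions that are integrable for a finite measure on a set, some positive measure carried by at most $M+1$ points of that set gives them the same integrals.

\begin{lemma}\label{lem_rev}
If $X$ is $m$-symmetric, there is a local $\Lambda^Ce^{-\Lambda}$-model with step $2h$ whose chain is reversible.
\end{lemma}

\begin{proof}
Let $G=\sum_ia_i\nu_i$ be the model of Lemma~\ref{lem_local}, with zero terms removed. By~\eqref{eq_diag}, $\nu_i=g_im$, where $g_i$ is bounded and vanishes outside the corresponding ball $U_D$. Put
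\[
g(x,y)=\sum_ia_i(x)g_i(y),\qquad G^*(y,\rd x)=g(x,y)\,m(\rd x).
\]
By symmetry, $G^*(y,\cdot)\le P_h(y,\cdot)$ for $m$-almost every $y$. Since $G(x,\cdot)\ll m$, it follows that $GG^*\le P_{2h}$.

We first bound the mass of $GG^*$. Fix $x$, and let $B$ and $B'$ be the balls about $x$ of radii $2\Lambda^3\rho$ and $3\Lambda^3\rho$. By symmetry and~\eqref{eq_osc},
\begin{align*}
\int_B\big(1-G^*(y,S)\big)\,m(\rd y)&=\int_S(P_h-G)(x',B)\,m(\rd x')\\
&\le2e^{-\Lambda}m(B')+\int_BP_h(y,S\setminus B')\,m(\rd y)\le3e^{-\Lambda}m(B').
\end{align*}
The measure $G(x,\cdot)$ is carried by $B$ and is at most $A\rho^{-\alpha}m$. Hence $GG^*(x,S)\ge1-\Lambda^Ce^{-\Lambda}$.

By~\eqref{eq_vol}, at most $\Lambda^C$ of the products $g_ig_j$ are nonzero on a given cell. Apply Tchakaloff's theorem to them, cell by cell. We obtain points $y_k$, at most $\Lambda^C$ in each cell, and weights $w_k>0$ such that
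\[
GG^*(x,\rd x')=\sum_k\phi_k(x)\,\phi_k(x')\,m(\rd x'),\qquad\phi_k=\sqrt{w_k}\;g(\cdot,y_k).
\]
Each $\phi_k$ is bounded and vanishes at distance more than $(\Lambda^3+1)\rho$ from $y_k$. Put $b_k=\int\phi_k\,\rd m$, and discard the terms with $b_k=0$. Then $GG^*$ is a local model, with functions $b_k\phi_k$ and probability measures $\phi_km/b_k$. Its chain satisfies
\[
b_k^2\,Q(k,l)=b_kb_l\int\frac{\phi_k(x)\,\phi_l(x)}{GG^*(x,S)}\,m(\rd x),
\]
which is symmetric in $k$ and $l$.
\end{proof}

\section{Convergence}\label{sec_conv}

\subsection{Proof of Theorem~\ref{thm_rate}}

If $\rho\ge4A\delta$, the balls of radius $2A\delta$ about the grid points of a cell $D$ cover $B(c_D,\rho/4)$. By~\eqref{eq_vol}, $D$ then contains at least $c(\rho/\delta)^\alpha$ grid points. We take $\rho=\Lambda^{C_1}\delta$, with $C_1$ large. The states of a local model can then be located at distinct grid points of their own cells.

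\smallskip
(i) Take $\Lambda=\Lambda_0$, so that $\rho\asymp\delta$ and $h\asymp\delta^\beta$. Lemma~\ref{lem_local} gives a $\frac12$-model. Let $Z$ be the space-time chain of Proposition~\ref{prop_embed}(ii), placed at these locations. Fix an integer $M\ge1$, and consider the runs of consecutive blocks that begin at an index at most $T/h+M+1$.

By~\eqref{eq_tail}, the displacement of $X$ in one block, divided by $\delta$, has a bounded exponential moment given the past. So in a run of $M+1$ blocks, $X$ moves by more than $CM\delta$ with probability at most $2^{-M}$. A run of $M$ blocks is entirely unlabelled with probability at most $2^{-M}$.

Suppose that none of these events occurs. Let $t\le T$ and $T_j\le t<T_{j+1}$. Then $k_0<M$ and $k_{j+1}-k_j\le M$, so $|t-k_jh|\le Mh$. By locality, $\dist(Z_t,X_{k_jh})\le C\delta$. Therefore
\[
\Prob\Big(\sup_{t\le T}\dist(X_t,Z_t)>CM\delta\Big)\le2(T/h+M+2)\,2^{-M}.
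\]
Integrating this tail bound proves (i).

\smallskip
(ii) Take $\Lambda=\log^2(1/\delta)$. Use the model of Lemma~\ref{lem_local}, or that of Lemma~\ref{lem_rev} in the symmetric case. By locality, the chain starts within $C\Lambda^3\rho$ of $X_0$, and its jumps have length at most $C\Lambda^3\rho$. Locality also gives $\dist(X_{kh},z(W_k))\le C\Lambda^3\rho$ for each labelled block. By Proposition~\ref{prop_embed}(i) and~\eqref{eq_osc},
\[
\Prob\Big(\sup_{t\le T}\dist(X_t,\widetilde X_t)>C\Lambda^3\rho\Big)\le(1+T/h)\,\Lambda^Ce^{-\Lambda}.
\]
The right-hand side decays faster than every power of $\delta$. In any case, the distance is at most
\[
\sup_{t\le T}\dist(X_0,X_t)+C(1+T/h)\Lambda^3\rho,
\]
and the first term has all moments by~\eqref{eq_tail} and the Markov property. The Cauchy--Schwarz inequality now gives $\W^p_T(X,\widetilde X)\le C\Lambda^3\rho$, which proves (ii).

\smallskip
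(iii) Let $t=T\wedge1$. By~\eqref{eq_tail}, there is a constant $R$ such that $\Prob_x(\dist(x,X_t)>R)\le\frac14$. By~\eqref{eq_vol}, the ball $B(x,R+1)$ contains at most $C\delta^{-\alpha}$ grid points. So~\eqref{eq_diag} gives, for $0<\eta<1$,
\[
\Prob_x\big(\dist(X_t,V)<\eta\delta\big)\le\tfrac14+Ct^{-\alpha/\beta}\eta^\alpha .
\]
For small $\eta$ this is at most $\frac12$. Then $\Esp\dist(X_t,Z_t)\ge\eta\delta/2$ in every coupling. \qed

\subsection{Proof of Theorem~\ref{thm_graph}}

The total length $\ell$ of $\Gamma$ is at most $1$, so all distances are at most $1$. We may therefore assume that $n$ is large. We bound $\rk$ and $\omega$ with absolute constants.

\smallskip
\emph{The rank.} Let $\psi:[0,2\ell]\to\Gamma$ be a unit-speed walk that traverses each edge twice. Choose a probability measure on $[0,2\ell]$ whose image under $\psi$ is $m$. For $k\ge1$, at most $2k+1$ points, including the endpoints, cut $[0,2\ell]$ into open intervals of length at most $2/k$ and mass at most $1/k$. If $f\circ\psi$ vanishes at these points, the Cauchy--Schwarz inequality on each interval gives
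\[
\int f^2\,\rd m\le8k^{-2}\mathcal E(f).
\]
By the min--max principle, at most $2k+1$ eigenvalues are smaller than $k^2/8$.

Also $\|f\|_\infty\le\|f\|_2+\sqrt{2\mathcal E(f)}$, whence $\|P_sf\|_\infty\le(1+s^{-1/2})\|f\|_2$. So $P_{2s}$ is within $(1+s^{-1/2})e^{-sk^2/8}$ of its spectral truncation, which has rank at most $2k+1$. It follows that
\begin{equation}\label{eq_graphrank}
\rk(2s)\le Cs^{-1/2}\log^{1/2}(1/s),\qquad 0<s\le\tfrac12 .
\end{equation}

\smallskip
\emph{The displacement.} Fix $x$ and put $f=\dist(x,\cdot)$. Under $\Prob_m$, the Lyons--Zheng decomposition~\cite[Theorem~5.7.1]{FOT} writes the increments of $f(X)$ on $[0,2h]$ as half the difference of the increments of a forward and a backward continuous martingale. Since $f'^2\,\rd x\le m$, their brackets grow at rate at most $1$. Hence
\[
\Prob_m\Big(\sup_{t\le2h}|f(X_t)-f(X_0)|>\lambda\Big)\le4e^{-c\lambda^2/h}.
\]
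For $h\le1$, the ball $\overline B(x,h/4)$ has mass at least $h/4$. From any point $y$ of this ball, the mean hitting time of $x$ is at most $2\dist(x,y)\le h/2$, by the commute time identity. So $x$ is hit by time $h$ with probability at least $\frac12$. The strong Markov property then gives
\begin{equation}\label{eq_graphosc}
\omega(h,\delta)\le Ch^{-1}e^{-c\delta^2/h},\qquad\delta\ge h .
\end{equation}

\smallskip
\emph{Choice of parameters.} Take $s=n^{-2}\log^{10}n$ and $\eps=e^{-\log^2n}$. By~\eqref{eq_graphrank} and Theorem~\ref{thm_main}(i), there is an $\eps$-model with step $h=Cs\log^6n$ and at most $Cn\log^{-1/2}n\le n$ states. Apply Theorem~\ref{thm_path} with
\[
\delta=\sqrt h\,\log n\le Cn^{-1}\log^9n,
\]
and move the locations by at most $\delta$ to make them distinct. By~\eqref{eq_graphosc}, the error exceeds $4\delta$ with a probability that decays faster than every power of $n$. The error is always at most $1$, and the theorem follows. \qed

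\section{Conclusion}

Up to logarithmic factors in the size and the time step, the number of states needed to model a Markov process is the rank needed to approximate its semigroup crudely. The embedding on which the STMCA rests thus extends to processes that do not hit points, and it yields optimal rates in every dimension without regularity of the coefficients.

Our transition probabilities are built from short-time transition densities. Unlike those of the STMCA, they have no closed form in terms of the coefficients, and we have not studied the cost of computing them. The powers of the logarithms are probably not optimal. We do not know whether a symmetric process always has a reversible model of nearly linear size when Condition~\ref{cond_hk} fails.

\end{document}
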